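\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The embedding theorem for quasiregular values]{A short proof of the cohomology embedding theorem for quasiregular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
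Heikkil\"a and Kangasniemi proved that the real cohomology ring of a closed, connected, oriented Riemannian $n$-manifold $M$ embeds into $\wedge^* \R^n$ whenever a non-constant map in $C(\R^n,M) \cap W^{1,n}_\loc(\R^n,M)$ attains a $(K,\Sigma)$-quasiregular value with $\Sigma \in L^1(\R^n) \cap L^{1+\eps}_\loc(\R^n)$. We give a short, self-contained proof of this theorem and of its counterpart for curves. A translation estimate for closed forms takes the place of the Poincar\'e homotopy operator, and a direct level set argument takes the place of the single-value Reshetnyak theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \ge 2$, and let $M$ be a smooth, closed, connected, oriented Riemannian $n$-manifold. Given $K \ge 0$ and $\Sigma \in L^1_\loc(\R^n)$, a point $y_0 \in M$ is a \emph{$(K,\Sigma)$-quasiregular value} of a map $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ if
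\begin{equation}\label{eq:value}
	\abs{Df}^n \le K J_f + \dist^n(f, y_0)\, \Sigma \qquad \text{a.e.\ in } \R^n.
\end{equation}
Here $\abs{Df}$ is the operator norm and $J_f = \star f^* \vol_M$. For $\Sigma = 0$, this is the definition of a $K$-quasiregular map.

The existence of a non-constant quasiregular map $\R^n \to M$ restricts the cohomology of $M$. Bonk and Heinonen \cite{BH} bounded its dimension in terms of $n$ and $K$, and Prywes \cite{Prywes} found the sharp bound $\dim H^k(M;\R) \le \binom{n}{k}$. Heikkil\"a and Pankka \cite{HP} then showed that the whole ring $H^*(M;\R)$ embeds into $\wedge^* \R^n$. According to Heikkil\"a and Kangasniemi, one attained quasiregular value is enough for this conclusion. The purpose of this article is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{HK}}]\label{thm:main}
	Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n \ge 2$. Let $K \ge 0$, $\eps > 0$, and $\Sigma \in L^1(\R^n) \cap L^{1+\eps}_\loc(\R^n)$. If some non-constant $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ satisfies \eqref{eq:value} with $y_0 \in f(\R^n)$, then there is an injective homomorphism of graded algebras
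	\[
		\iota \colon H^*(M;\R) \to \wedge^* \R^n.
	\]
	In particular, $\dim H^k(M;\R) \le \binom{n}{k}$ for $0 \le k \le n$.
\end{thm}

From now on, we use de Rham's theorem to identify $H^*(M;\R)$ with the de Rham cohomology algebra, denoted $H^*(M)$.

\subsection{Quasiregular curves and infinite energy}

As in \cite{HK}, the proof divides according to whether the energy $\int_{\R^n} \abs{Df}^n$ is finite. When it is infinite, targets of higher dimension cost almost nothing extra, so we allow them. Let $K^n(M) \subset H^n(M)$ be the span of the products $c \wedge c'$ with $c \in H^k(M)$, $c' \in H^{n-k}(M)$, and $0 < k < n$.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{HK}}]\label{thm:infinite}
	Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $m \ge n \ge 2$, and let $\omega$ be a smooth closed $n$-form on $M$ with $[\omega] \in K^n(M)$. Suppose that $F \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has infinite energy and that
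	\begin{equation}\label{eq:curve}
		\abs{DF}^n \le K \,{\star F^*\omega} + \Sigma \qquad \text{a.e.\ in } \R^n,
	\end{equation}
	where $K \ge 0$ and $\Sigma \in L^1(\R^n)$. Then some homomorphism of graded algebras $\iota \colon H^*(M) \to \wedge^* \R^n$ satisfies $\iota([\omega]) \ne 0$.
\end{thm}

In \cite{HK}, the form $\omega$ has no zeros, and its comass multiplies the left side of \eqref{eq:curve}. That version follows from the one above on dividing by the minimum of the comass.

\subsection{Finite energy}

We call a closed, connected, oriented $n$-manifold $M$ a \emph{cohomology sphere} if $H^k(M) = 0$ for $0 < k < n$. Theorem \ref{thm:main} is trivial for such $M$. For all other targets, the next result excludes finite energy.

\begin{prop}[{cf.\ \cite[Proposition 1.4]{HK}}]\label{prop:finite}
	Let $M$, $K$, and $\Sigma$ be as in Theorem \ref{thm:main}, where $M$ is not a cohomology sphere. If a non-constant map $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has finite energy and satisfies \eqref{eq:value}, then $f$ omits $y_0$.
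\end{prop}

\subsection{Methods, and their relation to earlier work}

For Theorem \ref{thm:infinite} we keep the plan of \cite{Prywes, HP, Heikkila, HK}: rescale on doubling balls, take weak limits of normalized pull-backs, and evaluate at a point. The crux is that the limits respect products. In \cite{HP, HK}, this is shown by constructing strongly convergent primitives with the homotopy operator of Iwaniec and Lutoborski \cite{IL}, whose compactness is needed. The concise account of the case $\Sigma = 0$ by Manin and Prywes \cite[Section 2]{MP} takes such primitives from \cite{Prywes}.

We use instead that a closed form differs from its translate by $h$ by the differential of a form of size $O(\abs{h})$. This is Cartan's formula, applied as in de Rham's regularization of currents \cite{deRham}. One integration by parts turns it into Lemma \ref{lem:translation}. Letting $h \to 0$ in that lemma gives the weak continuity of products, and letting $h \to \infty$ shows that products have integral zero. Both consequences are classical; the first is a case of the div-curl lemma of Murat and Tartar, see \cite{Murat, RRT}. The doubling balls come from Rickman's hunting lemma \cite{Rickman, BP}, which we prove in a few lines by the covering trick behind Simon's absorption lemma \cite{Simon}.

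The larger saving is in Proposition \ref{prop:finite}. Its proof in \cite{HK} rests on the single-value Reshetnyak theorem of Kangasniemi and Onninen \cite{KO-Reshetnyak}, which gives discreteness of $f^{-1}\{y_0\}$ and positivity of the local index. It also uses a decomposition of exact forms from \cite{HIMO}, and a second theorem from \cite{KO-Reshetnyak} is needed for $K < 1$. Our proof uses none of these. We first obtain the \emph{global} bound $\abs{Df}/\dist(f,y_0) \in L^n(\R^n)$. This bound supplies both a sphere on which $f$ omits $y_0$ and the vanishing of the degree inside it. The iteration of De Giorgi and Stampacchia \cite{Stampacchia} then shows that $f$ omits $y_0$ inside the sphere too.

These steps have Euclidean precedents. The global bound is the first step in the Liouville theorem of \cite{KO-Liouville}, and a vanishing degree is converted into a bound for $\log\abs{f - y_0}$ within the proof in \cite{KO-Reshetnyak}. The closest relative of our last step is in the work of Kangasniemi, Onninen, and Zhu \cite{KOZ}, where this conversion uses an $L^\infty$-estimate and oscillation bounds on spheres. There, too, the Liouville theorem is deduced from a Reshetnyak theorem. By starting from the global bound, we avoid the local theory altogether.

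\subsection{Organization of the article}

Section \ref{sect:prelim} lists the textbook facts that we use and proves the translation estimate. Section \ref{sect:infinite} contains the proof of Theorem \ref{thm:infinite}. Proposition \ref{prop:finite} and Theorem \ref{thm:main} are proved in Section \ref{sect:finite}.

\section{Preliminaries}\label{sect:prelim}

We write $\B^n_r$ for the open ball of radius $r$ about the origin, $\lambda B$ for the concentric dilate of a ball $B$, and $\abs{E}$ for Lebesgue measure. A \emph{test form} is a smooth form with compact support. Forms on $\R^n$ are viewed as functions with values in $\wedge^* \R^n$. We fix $\eta_1 \in C^\infty_0(\B^n_2, [0,1])$ with $\eta_1 = 1$ on $\B^n_1$, and set $\eta_R(x) = \eta_1(x/R)$.

\subsection{Standard facts}

Let $F \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ with $M$ closed, and let $\alpha$ be a smooth $k$-form on $M$. Then $\abs{F^*\alpha} \le C(\alpha) \abs{DF}^k$ a.e., and
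\begin{equation}\label{eq:d}
	d F^*\alpha = F^* d\alpha \quad \text{in the sense of distributions, if } k < n.
\end{equation}
To see \eqref{eq:d}, mollify $F$ locally in a chart of $M$. The approximations converge uniformly and in $W^{1,n}$, so their pull-backs of $\alpha$ and $d\alpha$ converge in $L^1$.

We also use the following facts; see \cite{BT} for the first two and \cite{EG, HenclKoskela} for the others.
\begin{enumerate}[label=(F\arabic*)]
	\item\label{F:duality} (Poincar\'e duality) If $M$ is a closed, connected, oriented Riemannian $n$-manifold and $0 \ne c \in H^k(M)$, then $c \wedge c' = [\vol_M]$ for some $c' \in H^{n-k}(M)$.
	\item\label{F:top} On a connected, oriented $n$-manifold without boundary, a test $n$-form with integral zero is the differential of a test form.
	\item\label{F:Sobolev} (Sobolev's inequality) If $v \in W^{1,1}(\R^n)$, then $\norm{v}_{L^{n/(n-1)}} \le C(n) \norm{\nabla v}_{L^1}$.
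	\item\label{F:Morrey} (Morrey's inequality on spheres) If $u \in C(\R^n) \cap W^{1,n}_\loc(\R^n)$ and $x_0 \in \R^n$, then for a.e.\ $r > 0$, the sphere $S$ with center $x_0$ and radius $r$ satisfies $(\max_S u - \min_S u)^n \le C(n)\, r \int_S \abs{\nabla u}^n$.
\end{enumerate}

\subsection{Translations of closed forms}

In this subsection, $\Omega \subset \R^n$ is open, $p, q \in (1,\infty)$ satisfy $1/p + 1/q = 1$, and $k, l \ge 1$ satisfy $k + l \le n$. A form is \emph{weakly closed} if its distributional differential is zero. We write $(\tau_h b)(x) = b(x+h)$.

\begin{lemma}\label{lem:translation}
	Let $a \in L^p(\Omega)$ and $b \in L^q(\Omega)$ be weakly closed forms of degrees $k$ and $l$. If $\eta$ is a test form of degree $n-k-l$ on $\Omega$ and $\abs{h} < \dist(\spt \eta, \R^n \setminus \Omega)$, then
	\[
		\abs{\int \eta \wedge a \wedge (\tau_h b - b)}
		\le C(n) \abs{h} \norm{d\eta}_{L^\infty} \norm{a}_{L^p(\Omega)} \norm{b}_{L^q(\Omega)}.
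	\]
\end{lemma}

\begin{proof}
	Mollification preserves closedness, so after shrinking $\Omega$ slightly we may assume that $a$ and $b$ are smooth. Let $i_h$ denote contraction with $h$. Since $db = 0$, Cartan's formula reads $\partial_t (\tau_{th} b) = d (i_h \tau_{th} b)$. Hence, near $\spt \eta$,
	\[
		\tau_h b - b = d\theta, \qquad \text{where } \theta = \int_0^1 i_h \tau_{th} b \, dt.
	\]
	Since $da = 0$, Stokes' theorem gives $\int \eta \wedge a \wedge d\theta = \pm \int d\eta \wedge a \wedge \theta$. Now apply H\"older's inequality and $\norm{\theta}_{L^q(\spt \eta)} \le \abs{h} \norm{b}_{L^q(\Omega)}$.
\end{proof}

We apply the lemma first to short translations, and then to long ones.

\begin{cor}\label{cor:short}
	Let $a_j$ and $b_j$ be weakly closed forms of degrees $k$ and $l$, with $a_j \to a$ weakly in $L^p(\Omega)$ and $b_j \to b$ weakly in $L^q(\Omega)$. Then $a_j \wedge b_j \to a \wedge b$ in the sense of distributions.
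\end{cor}

\begin{proof}
	Fix a test form $\eta$, and let $\varphi_\delta$ be a standard mollifier supported in $\B^n_\delta$, with $\delta$ small. Weakly convergent sequences are bounded, so averaging Lemma \ref{lem:translation} over $h$ gives
	\[
		\abs{\int \eta \wedge a_j \wedge (\varphi_\delta * b_j - b_j)} \le C\delta,
	\]
	with $C$ independent of $j$ and $\delta$. For fixed $\delta$, we have $\varphi_\delta * b_j \to \varphi_\delta * b$ pointwise and boundedly on $\spt \eta$, and thus strongly in $L^q(\spt \eta)$. Therefore
	\[
		\limsup_{j \to \infty} \abs{\int \eta \wedge a \wedge (\varphi_\delta * b) - \int \eta \wedge a_j \wedge b_j} \le C\delta,
	\]
	and we let $\delta \to 0$.
\end{proof}

\begin{cor}\label{cor:long}
	If $a \in L^p(\R^n)$ and $b \in L^q(\R^n)$ are weakly closed forms of degrees $k$ and $l$ with $k + l = n$, then $\int_{\R^n} a \wedge b = 0$.
\end{cor}

\begin{proof}
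	Take $\eta = \eta_R$ in Lemma \ref{lem:translation} and let $R \to \infty$. This gives $\int a \wedge b = \int a \wedge \tau_h b$ for every $h \in \R^n$. The right side tends to $0$ as $\abs{h} \to \infty$, because compactly supported forms are dense in $L^p$ and $L^q$.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{sect:infinite}

We start with the hunting lemma.

\begin{lemma}\label{lem:hunting}
	Let $\mu$ be a locally finite Borel measure on $\R^n$ with $\mu(\R^n) = \infty$. Then there are balls $B_j$ with $\mu(B_j) \to \infty$ and $\mu(2B_j) \le C(n) \mu(B_j)$.
\end{lemma}

\begin{proof}
	Let $s_j$ be the supremum of $\mu(B)$ over all open balls $B$ with $4B \subset \B^n_{4j}$. Then $\mu(\B^n_j) \le s_j < \infty$. Choose such a ball $B_j$ with $\mu(B_j) \ge s_j/2$. Cover $2B_j$ by $N = N(n)$ balls that are centered in $2B_j$ and have half the radius of $B_j$. Each of these balls $B$ satisfies $4B \subset 4B_j \subset \B^n_{4j}$, so $\mu(2B_j) \le N s_j \le 2N \mu(B_j)$.
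\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
	\emph{Step 1: Rescaling.}
	Apply Lemma \ref{lem:hunting} to $\mu = \abs{DF}^n dx$. Let $B_j$ have center $x_j$ and radius $r_j$, and put $F_j(x) = F(x_j + r_j x)$ and $\Omega = \B^n_2$. Then
	\[
		A_j := \int_{\B^n_1} \abs{DF_j}^n \to \infty
		\qquad \text{and} \qquad
		\int_{\Omega} \abs{DF_j}^n \le C(n) A_j,
	\]
	and we may assume that all $A_j > 0$. For a smooth $k$-form $\alpha$ on $M$ with $k \le n$, set
	\[
		G_j \alpha = A_j^{-k/n} F_j^* \alpha.
	\]
	The sequence $(G_j\alpha)$ is bounded in $L^{n/k}(\Omega)$, where $n/0 = \infty$, and each $G_j$ preserves wedge products. If $k < n$, then \eqref{eq:d} gives
	\begin{equation}\label{eq:exact}
		G_j d\alpha = A_j^{-1/n} \, d G_j \alpha \to 0 \quad \text{in the sense of distributions on } \Omega.
	\end{equation}

	\emph{Step 2: The limit.}
	For a closed form $\alpha$, let $L([\alpha])$ be the distributional limit of $G_j \alpha$ on $\Omega$, whenever it exists. By \eqref{eq:exact}, its existence and value depend only on $[\alpha]$. Clearly $L$ is linear where defined, and $L(1) = 1$.

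	For $0 < k < n$, the space $H^k(M)$ is finite-dimensional and $L^{n/k}(\Omega)$ is reflexive. So, after passing to a subsequence, $L$ is defined on all of these $H^k(M)$, and the convergence is weak in $L^{n/k}(\Omega)$.

	Let $c = [\alpha]$ and $c' = [\beta]$ have degrees $k, l \ge 1$ with $k + l \le n$. The forms $G_j\alpha$ and $G_j\beta$ are weakly closed by \eqref{eq:d}. Corollary \ref{cor:short} applies to them with $p = n/k$ and $q = n/(n-k) \le n/l$. It shows that $L(c \wedge c')$ exists and that
	\begin{equation}\label{eq:product}
		L(c \wedge c') = L(c) \wedge L(c') \in L^1(\Omega).
	\end{equation}
	In particular, $L$ is defined on $K^n(M)$, with values in $L^1(\Omega)$.

	By \eqref{eq:curve} and a change of variables,
	\[
		A_j \le \int \eta_1 \abs{DF_j}^n \le K \int \eta_1 F_j^*\omega + \norm{\Sigma}_{L^1(\R^n)}.
	\]
	Dividing by $A_j$ and letting $j \to \infty$, we get $1 \le K \int \eta_1 L([\omega])$. Thus $L([\omega]) \ne 0$ on a set of positive measure.

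	\emph{Step 3: Evaluation at a point.}
	Keep $L$ in degrees below $n$ and on $K^n(M)$. Extend it from there linearly to $H^*(M)$, by zero on a complement of $K^n(M)$ in $H^n(M)$ and in degrees above $n$. Then \eqref{eq:product} holds for all homogeneous $c, c'$. Indeed, it follows from linearity if one of them lies in $H^0(M) = \R$, and both sides vanish if the degrees sum to more than $n$.

	Choose a homogeneous basis $(c_i)$ of $H^*(M)$ and a pointwise representative of each $L(c_i)$. For $x \in \Omega$, let $\iota_x \colon H^*(M) \to \wedge^* \R^n$ be the graded linear map with $\iota_x(c_i) = L(c_i)(x)$. For a.e.\ $x$, we have $\iota_x(1) = 1$ and the finitely many identities $\iota_x(c_i \wedge c_{i'}) = \iota_x(c_i) \wedge \iota_x(c_{i'})$. So $\iota_x$ is a homomorphism for a.e.\ $x$, and by Step 2, one such $x$ has $\iota_x([\omega]) \ne 0$.
\end{proof}

\section{Finite energy implies that the value is omitted}\label{sect:finite}

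In this section, $M$ is a closed, connected, oriented Riemannian $n$-manifold. We first give a direct proof of the case of \cite[Lemma 4.1]{HK} that we need.

\begin{lemma}\label{lem:zero}
	If $M$ is not a cohomology sphere and $f \in C(\R^n, M) \cap W^{1,n}_\loc(\R^n, M)$ has finite energy, then $\int_{\R^n} f^*\omega = 0$ for every smooth $n$-form $\omega$ on $M$.
\end{lemma}

\begin{proof}
	By \ref{F:duality} and \ref{F:top}, we can write $\omega = \alpha \wedge \beta + d\xi$, where $\alpha$ and $\beta$ are closed forms of degrees $k$ and $n-k$ with $0 < k < n$. Corollary \ref{cor:long} with $p = n/k$ gives $\int f^*\alpha \wedge f^*\beta = 0$. For the exact term, \eqref{eq:d} and H\"older's inequality give
	\[
		\abs{\int \eta_R f^* d\xi} = \abs{\int d\eta_R \wedge f^*\xi}
		\le C(\xi) \norm{d\eta_R}_{L^n} \norm{Df}_{L^n(\R^n \setminus \B^n_R)}^{n-1}.
	\]
	Since $\norm{d\eta_R}_{L^n}$ does not depend on $R$, letting $R \to \infty$ yields $\int f^* d\xi = 0$.
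\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
	Replace $\Sigma$ by $\abs{\Sigma}$, and suppose that $f(x_0) = y_0$ for some $x_0$. Let $\rho = \dist(f, y_0)$. Put $g = \abs{Df}/\rho$ where $\rho > 0$, and $g = 0$ elsewhere. For $s > 0$, the function
	\[
		u_s = \log \max(\rho, s)
	\]
	lies in $C(\R^n) \cap W^{1,n}_\loc(\R^n)$ and satisfies $\abs{\nabla u_s} \le g$ a.e., because $\dist(\cdot, y_0)$ is $1$-Lipschitz.

	\emph{Step 1: We have $g \in L^n(\R^n)$.}
	For an open set $U \subset \R^n$, define a finite signed Borel measure on $M$ by $\nu_U(E) = \int_{U \cap f^{-1}E} J_f$. Then $\int_M \psi \, d\nu_U = \int_U (\psi \circ f) J_f$ for bounded Borel functions $\psi$. In particular, for $0 < s < t$,
	\begin{equation}\label{eq:push}
		\int_{U \cap \{s < \rho < t\}} \frac{J_f}{\rho^n}
		= \int_{\{s < \dist(y, y_0) < t\}} \frac{d\nu_U(y)}{\dist^n(y, y_0)}.
	\end{equation}
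	Suppose that the restriction of $\nu_U$ to the ball $\B_M(y_0, t)$ is zero. Divide \eqref{eq:value} by $\rho^n$ and integrate over $U \cap \{s < \rho < t\}$. The Jacobian term drops out by \eqref{eq:push}, and letting $s \to 0$ gives
	\begin{equation}\label{eq:log}
		\int_{U \cap \{\rho < t\}} g^n \le \int_{U \cap \{\rho < t\}} \Sigma.
	\end{equation}
	Lemma \ref{lem:zero}, applied to $\psi \vol_M$ for all $\psi \in C^\infty(M)$, says that $\nu_{\R^n} = 0$. Hence \eqref{eq:log} holds with $U = \R^n$ and $t > \diam M$, and $g \in L^n(\R^n)$.

	\emph{Step 2: There is a ball $B$ centered at $x_0$ with $\rho > 0$ on $\partial B$.}
	Since $f$ is non-constant, the open set $\{\rho > 0\}$ is non-empty. It therefore meets all spheres about $x_0$ whose radii lie in some open interval. Among these, choose a sphere $S = \partial B$ such that $\int_S g^n < \infty$ and such that \ref{F:Morrey} holds on $S$ for $u_{1/i}$, for all integers $i \ge 1$. Then the oscillation of $u_{1/i}$ on $S$ is bounded independently of $i$. If $\rho$ had a zero on $S$, this oscillation would be at least $\log(i \max_S \rho)$, which is unbounded. So $\rho > 0$ on $S$.

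	\emph{Step 3: The degree of $f$ in $B$ vanishes.}
	Fix $0 < t_0 < \min_{\partial B} \rho$, and let $V = \B_M(y_0, t_0)$, a connected open set. By \ref{F:top}, a test $n$-form on $V$ with integral zero equals $d\xi$ for a test form $\xi$ on $V$. As $f^*\xi$ vanishes near $\partial B$, \eqref{eq:d} gives $\int_B f^* d\xi = 0$. It follows that $\nu_B = \kappa \vol_M$ on $V$ for some constant $\kappa$. By \eqref{eq:push} and $\abs{J_f} \le \abs{Df}^n$,
	\[
		\abs{\kappa} \int_{\{s < \dist(y, y_0) < t_0\}} \frac{\vol_M}{\dist^n(y, y_0)} \le \int_B g^n < \infty.
	\]
	The integral on the left tends to infinity as $s \to 0$, since $\dim M = n$. Thus $\kappa = 0$, and \eqref{eq:log} holds with $U = B$ for all $t \in (0, t_0]$.

	\emph{Step 4: Iteration.}
	Each set $E_t = B \cap \{\rho < t\}$ with $t > 0$ is an open neighborhood of $x_0$, so $\abs{E_t} > 0$. Let $0 < s < t \le t_0$. Define $v = \log t - u_s$ on $E_t$ and $v = 0$ elsewhere. On $B$ we have $v = u_t - u_s$, which vanishes near $\partial B$, so $v \in W^{1,1}(\R^n)$. Moreover, $v = \log(t/s)$ on $E_s$. Using \ref{F:Sobolev}, H\"older's inequality, and \eqref{eq:log}, we find that
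	\[
		\abs{E_s}^{1 - \frac1n} \log \frac{t}{s}
		\le C(n) \int_{E_t} g
		\le C(n) \abs{E_t}^{1 - \frac1n} \left( \int_{E_t} \Sigma \right)^{\frac1n}
		\le C_0 \abs{E_t}^{1 - \frac1n + \gamma}.
	\]
	The last step uses $\Sigma \in L^{1+\eps}(B)$. Here $\gamma = \eps/(n + n\eps)$, and $C_0 > 0$ does not depend on $s$ or $t$.

	Starting from $t_0$, define a decreasing sequence by $\log(t_i/t_{i+1}) = 2C_0 \abs{E_{t_i}}^\gamma$. The estimate above, with $t = t_i$ and $s = t_{i+1}$, gives $\abs{E_{t_{i+1}}} \le \abs{E_{t_i}}/2$. Hence $\sum_i \log(t_i/t_{i+1}) < \infty$, so $t_i$ decreases to some $t_\infty > 0$. But then $\abs{E_{t_\infty}} \le \lim_{i} \abs{E_{t_i}} = 0$, a contradiction.
\end{proof}

It remains to combine the two cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	If $M$ is a cohomology sphere, let $\iota(1) = 1$ and $\iota([\vol_M]) = e_1 \wedge \dots \wedge e_n$. Otherwise, $[\vol_M] \in K^n(M)$ by \ref{F:duality}, and $f$ has infinite energy by Proposition \ref{prop:finite}. Also, $f$ satisfies \eqref{eq:curve} with $\omega = \vol_M$ and with $(\diam M)^n \abs{\Sigma}$ in place of $\Sigma$. Theorem \ref{thm:infinite} thus provides a homomorphism of graded algebras $\iota \colon H^*(M) \to \wedge^* \R^n$ with $\iota([\vol_M]) \ne 0$. If $0 \ne c \in H^k(M)$, then \ref{F:duality} gives a class $c'$ with $\iota(c) \wedge \iota(c') = \iota([\vol_M]) \ne 0$. So $\iota$ is injective in each degree, and hence injective.
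\end{proof}

\end{document}
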